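# Weak cotype 2 from bases in arbitrarily small proportions, and Pełczyński's embedding problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mankiewicz and Tomczak-Jaegermann characterized weak cotype 2 by the existence, in every finite-dimensional subspace, of a subspace of almost full dimension with a good basis. They asked whether an arbitrary fixed proportion suffices. We prove that it does, with linear dependence on the basis constant. The basis may even belong to an arbitrary superspace of proportional dimension. We also show that a bound on the basis constants of the subspaces of one proportional dimension controls the weak cotype 2 constant. Finally, we answer a problem of Pełczyński in the negative: the dimension needed to embed every $n$-dimensional space into a space with bounded basis constant is $n^{3/2}$, up to a factor $\sqrt{\log n}$.

## 1. Introduction

All spaces are real. For a finite-dimensional space $E$, let $\operatorname{bc}(E)$ be the least basis constant of a basis of $E$, and let $d_E$ be its Banach–Mazur distance to Euclidean space. Put
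$$
D_h(E)=\min\{d_F:F\subset E,\ \dim F=h\},\qquad 
D(X)=\sup_{E\subset X,\ 0<\dim E<\infty}D_{\lceil \dim E/2\rceil}(E).
$$
A Banach space $X$ has weak cotype 2 exactly when $D(X)<\infty$. Its weak cotype 2 constant satisfies $wC_2(X)\le C\,D(X)$; see [MP] and [P, Theorem 10.2].

### Previous results

Gluskin [G] and Szarek [S] constructed $n$-dimensional spaces with large basis constant, of the optimal order $\sqrt n$ in [S]. To my knowledge, the following results of Mankiewicz and Tomczak-Jaegermann are the best known on the questions considered here.

1. [MT2, Theorems 4.1 and 4.2] There is a small $\gamma_0>0$ with the following property; the proof uses $\gamma_0=2^{-20}$. Suppose that every finite-dimensional $E\subset X$ has a subspace of dimension at least $(1-\gamma_0)\dim E$ with basis constant at most $M$. Then $wC_2(X)\le CM^4$. There are versions for projections, for mixing operators, and for superspaces of dimension at most $(1+\gamma_0)\dim E$. A remark there obtains $C(\sigma)M^{1+\sigma}$ by adjusting the parameters. The case of an arbitrary proportion is explicitly left open.

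2. [MT2, Theorem 5.1] Let $\dim X=\nu$ and $\alpha<(1+2^{-8})^{-1}$. If all $\alpha\nu$-dimensional subspaces **and quotients** of $X$ have basis constant at most $M$, then $wC_2(X)\le C(\alpha)M^{100/3}$ and $wT_2(X)\le C(\alpha)M^{140/3}$. Here $wT_2$ is the weak type 2 constant. The authors note that these exponents are not optimized.

3. Pełczyński asked whether every $n$-dimensional space embeds into a space of dimension at most $2n$ with a good basis; see [MT2, Section 4]. In [MT1] the answer is shown to be negative when $2n$ is replaced by $(1+\gamma)n$ for small $\gamma$. A related obstruction for embeddings into $\ell_\infty^m$ is due to Johnson and Pisier [JP, Proposition 3.2].

### New results

**Theorem 1.** Let $0<\delta<1$, $\lambda\ge1$ and $M\ge1$. Suppose that every finite-dimensional subspace $E$ of a Banach space $X$ has at least one of the following properties, where $n=\dim E$.

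- **(a)** Some $E_0\subset E$ with $\dim E_0\ge\lfloor\delta n\rfloor$ embeds isometrically into a space $Z$ with $\dim Z\le\lambda n$ and $\operatorname{bc}(Z)\le M$.
- **(b)** Some subspace of $E$ admits a projection of norm at most $M$ whose range and kernel both have dimension at least $\lfloor\delta n\rfloor$.
- **(c)** For every Euclidean norm $|\cdot|$ on $E$ there are a subspace $Y$ with $\dim Y\ge\lfloor\delta n\rfloor$ and an operator $T:Y\to E$ such that $\|T\|\le M$ and $\operatorname{dist}_{|\cdot|}(Ty,Y)\ge|y|$ for all $y\in Y$.

Then $D(X)\le C(\delta,\lambda)M$, and hence $wC_2(X)\le C'(\delta,\lambda)M$.

Conversely, if $D(X)<\infty$, then every $E$ satisfies (a) with $Z=E_0$ and $M=C(\delta)D(X)$. For $\delta\le1/4$, it also satisfies (b) and (c) with $M=D(X)$.

Thus the best constant in (a) is equivalent to $D(X)$ for every $\delta$ and $\lambda$. This answers the question in [MT2], and the linear bound for $D(X)$ is optimal.

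**Theorem 2.** Let $0<\varepsilon<1/2$, $\dim X=\nu$ and $\varepsilon\nu\le m\le(1-\varepsilon)\nu$. Suppose that every $m$-dimensional subspace of $X$ has basis constant at most $M$. Then:

- **(i)** $X$ has a subspace $X_1$ with $\dim X_1\ge(1-\varepsilon/2)\nu$ and $d_{X_1}\le C(\varepsilon)M$.
- **(ii)** $D(X)\le C(\varepsilon)M^3$, and hence $wC_2(X)\le C'(\varepsilon)M^3$.

No assumption on quotients is needed. If the $m$-dimensional quotients satisfy the same bound, then (ii) applies to $X^*$ too. The $K$-convexity inequalities [MT2, (2.2) and (2.3)] then give $wT_2(X)\le C(\varepsilon,\sigma)M^{3+\sigma}$ for every $\sigma>0$. I do not claim that the exponent 3 is optimal.

For $m\ge n$, define
$$
b(n,m)=\sup_{\dim E=n}\ \inf\{\operatorname{bc}(Z):E\subset Z\text{ isometrically},\ \dim Z\le m\}.
$$

**Theorem 3.** For all $m\ge n\ge1$,
$$
\frac{c\,n^{3/2}}{m\sqrt{\log(2m/n)}}\le b(n,m)\le 1+\frac{2n^{3/2}}m .
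$$

In particular, $b(n,\lambda n)$ has order $\sqrt n$ for every fixed $\lambda$, so Pełczyński's problem has a negative answer. The lower bound is the new part. The upper bound uses Pełczyński's repetition construction [Pe].

Behind these results is a finite-dimensional form of hereditary indecomposability.

**Theorem 4.** Let $0<\varepsilon<1$, $L\in\mathbb N$ and $1\le n\le N=\dim X$. There is an $n$-dimensional subspace $E\subset X$ with the following property. If $Y_1,\dots,Y_L\subset E$ have dimension at least $\varepsilon N$, and the integer $h\ge1$ satisfies
$$
h+\sum_j\operatorname{codim}_E Y_j\le(1-\varepsilon)N,
$$
then some unit vector of $X$ is within $C(\varepsilon,L)/D_h(X)$ of every $Y_j$.

The main tool is Proposition 6, an approximation statement that holds simultaneously for all large subspaces of one Gaussian subspace. Its proof plays small-ball estimates against nets, as in Gluskin's method. The nets consist of tuples of functionals on the ambient space, so they do not depend on the random subspace. This avoids factoring out the span of the random vectors, a step that confines [MT2] to proportions near 1.

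## 2. Preliminaries

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. A net of a set is always a subset of it. For an operator $u$ on a Euclidean space, put
$$
s_r(u)=\min\{\|u|_H\|:\operatorname{codim}H\le r\}.
$$

We use Pisier's regular form of Milman's $M$-position [P, Theorem 7.13 and Corollary 7.15], with exponent 1 and after rescaling. Every $N$-dimensional space $X_0$ admits an isomorphism $v:\ell_2^N\to X_0$ such that:

- **(P1)** $v^*(B_{X_0^*})$ has a Euclidean 1-net with at most $2^N$ points.
- **(P2)** For $1\le j\le N$, there is a subspace of codimension less than $j$ on which $|x|\le C(N/j)\|vx\|$.

Call such a map *regular*. By Hahn–Banach, (P1) is unchanged when $v$ is regarded as a map into a superspace of $X_0$. Intersecting the subspace in (P2) with one attaining $s_r(v)$ gives
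$$
D_h(X_0)\le C(N/j)\,s_r(v)\qquad\text{if }h+r+j\le N. \tag{1}
$$

Write $\omega(R)=\mathbb E\sup_{a\in R}\langle g,a\rangle$ for Gaussian width. Besides Gaussian concentration, we use two standard facts. First, the Chevet–Gordon inequality says that a standard Gaussian $N\times n$ matrix $G_0$ satisfies
$$
\mathbb E\sup_{a\in R}|G_0^Ta|\le\omega(R)+\sqrt n\qquad(R=-R\subset B_2^N).
$$
Second, bounding the density of a standard Gaussian vector $g\in\mathbb R^l$ gives
$$
\mathbb P(|g|\le\tau\sqrt l)\le(\sqrt e\,\tau)^l. \tag{2}
$$

The next lemma combines Auerbach's maximal-volume argument with the negative second moment identity.

**Lemma 5.** Let $\mathcal T$ be a compact subset of a Euclidean space, and let $s>0$. Suppose that every subspace of dimension less than $r$ is at distance at least $s$ from some point of $\mathcal T$. Then there is a rank $r$ matrix $B$, with $r$ columns from $\mathcal T$, such that
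$$
\sum_{j=1}^r\sigma_j(B)^{-2}\le r/s^2.
$$

*Proof.* Choose $b_1,\dots,b_r\in\mathcal T$ spanning a parallelepiped of maximal volume. This volume is positive by hypothesis. By maximality, each $b_i$ is at distance at least $s$ from the span of the others. The inverse squares of these distances are the diagonal entries of $(B^TB)^{-1}$. Take the trace. ∎

## 3. Uniform approximation by subspaces

**Proposition 6.** Let $\Lambda\ge1$, $\kappa\in\{1,2\}$, and let $k,n$ be positive integers with $\kappa k\le n\le\Lambda k$. Let $v:\ell_2^N\to X$ and $K=v^*(B_{X^*})$. Suppose that $K$ has a 1-net $\mathcal N$, and that
$$
\#\mathcal N\le e^{\Lambda k},\qquad \omega(2K\cap B_2^N)\le\sqrt{\Lambda k}.
$$
Let $G$ be an $N\times n$ matrix with independent centered Gaussian entries of variance $1/k$. With probability at least $1-3e^{-k}$, the following holds.

For all isometries $V_1,\dots,V_\kappa:\ell_2^k\to\ell_2^n$ with mutually orthogonal ranges, there is a subspace $H\subset(\ell_2^N)^\kappa$ of codimension at most $\kappa n+2k$ such that
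$$
\min_{\xi\in\mathbb R^k}\Big(|\xi|+\sum_{i=1}^\kappa\|vx_i-vGV_i\xi\|\Big)\le C(\Lambda)|x|
\qquad\text{for all }x=(x_i)\in H. \tag{3}
$$

*Proof.* Constants in this proof depend only on $\Lambda$. Put $p=\kappa n+k$ and $r=p+k\le4\Lambda k$. For $V=(V_i)$ as in the statement, define
$$
\Gamma_V:(\mathbb R^N)^\kappa\to\mathbb R^k,\qquad \Gamma_Va=\sum_iV_i^TG^Ta_i .
$$
For fixed $V$, the entries of $\Gamma_V$ are independent centered Gaussians of variance $1/k$, because the ranges of the $V_i$ are orthogonal.

Consider all rank $r$ matrices $B$ with $r$ columns from $\mathcal N^\kappa$. There are at most $e^{8\Lambda^2k^2}$ of them. For each, use the singular value decomposition to fix $W_B:\mathbb R^p\to\mathbb R^r$ such that
$$
U_B=BW_B\text{ is an isometry},\qquad \|W_B\|=\sigma_p(B)^{-1}.
$$
Let $U_{B,i}:\mathbb R^p\to\mathbb R^N$ be the components of $U_B$. None of these objects depends on $G$.

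*Step 1: three events.* By the Chevet–Gordon inequality and concentration, with probability at least $1-e^{-k}$,
$$
|G^Ta|\le4\sqrt\Lambda\qquad\text{for all }a\in2K\cap B_2^N. \tag{4}
$$

The variable $\|G^TU_{B,i}\|_{HS}$ has mean at most $\sqrt{np/k}\le2\Lambda\sqrt k$. It is a $k^{-1/2}$-Lipschitz function of the standard Gaussian matrix $\sqrt k\,G$. So it exceeds its mean by $t\sqrt k$ with probability at most $e^{-t^2k^2/2}$. For a suitable $C_1$, a union bound gives, with probability at least $1-e^{-k}$,
$$
\sum_i\|G^TU_{B,i}\|_{HS}\le C_1\sqrt k\qquad\text{for all }B. \tag{5}
$$

Let $0<\eta<1$. The set of admissible $V$, viewed as $n\times\kappa k$ isometries, has an operator-norm $\eta$-net of size at most $(3/\eta)^{\kappa nk}$. For fixed $V'$ in this net and fixed $B$, the matrix $\sqrt k\,\Gamma_{V'}U_B$ is a standard Gaussian $k\times p$ matrix. By (2), the probability that
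$$
\|\Gamma_{V'}U_B\|_{HS}\le(1+C_1)\eta\sqrt k
$$
for some such $V'$ and $B$ is at most
$$
e^{8\Lambda^2k^2}(3/\eta)^{\kappa nk}\big(\sqrt e(1+C_1)\eta\big)^{kp}\le(C_2\eta)^{k^2}.
$$
Here we used $kp-\kappa nk=k^2$, and $C_2\ge1$ does not depend on $\eta$. Take $\eta=1/(eC_2)$.

Under (5), replacing $V'$ by a $V$ within distance $\eta$ changes $\|\Gamma_{V'}U_B\|_{HS}$ by at most $C_1\eta\sqrt k$. Hence, with probability at least $1-3e^{-k}$, we have both (4) and
$$
\|\Gamma_VU_B\|_{HS}\ge\eta\sqrt k\qquad\text{for all }V\text{ and }B. \tag{6}
$$
Fix such a $G$, and fix any admissible $V$.

*Step 2: a width estimate.* Put
$$
K_V=\{a\in K^\kappa:|\Gamma_Va|\le1\}.
$$
Let $\mathcal T$ consist of those $b\in\mathcal N^\kappa$ for which some $a\in K_V$ satisfies $|a_i-b_i|\le1$ for all $i$. By (4), $|\Gamma_Vb|\le9\sqrt\Lambda$ for $b\in\mathcal T$.

Suppose that $\mathcal T$ satisfies the hypothesis of Lemma 5 for some $s$, and let $B$ be the resulting matrix. Since $r-p=k$, we have $k\,\sigma_p(B)^{-2}\le r/s^2$. By (6),
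$$
\eta\sqrt k\le\|\Gamma_VB\|_{HS}\|W_B\|\le9\sqrt{\Lambda r}\cdot\frac{\sqrt{r/k}}s .
$$
Thus $s\le36\Lambda^{3/2}/\eta$.

The hypothesis of Lemma 5 therefore fails for $s_0=37\Lambda^{3/2}/\eta$. So there is a subspace $S$ of dimension less than $r$ within distance $s_0$ of every point of $\mathcal T$. Every point of $K_V$ is within $s_0+2$ of $S$.

*Step 3: duality.* The left side of (3) is the distance, in the $\ell_1$-sum of $\kappa$ copies of $X$ and $\ell_2^k$, from $(vx_1,\dots,vx_\kappa,0)$ to the subspace
$$
\{(vGV_1\xi,\dots,vGV_\kappa\xi,\xi):\xi\in\mathbb R^k\}.
$$
A functional $(f_1,\dots,f_\kappa,\zeta)$ annihilates this subspace exactly when $\Gamma_V(v^*f_i)_i=-\zeta$. By Hahn–Banach, the distance equals $\sup_{a\in K_V}\langle a,x\rangle$. For $x\in H=S^\perp$, this is at most $(s_0+2)|x|$. ∎

We next specialize to proportional dimensions. Regard $\mathbb R^n$ as the span of the first $n$ coordinate vectors of $\mathbb R^N$.

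**Corollary 7.** Let $N\ge N_0(\Lambda)$ and $N/\Lambda\le k\le N$, and let $v:\ell_2^N\to X$ satisfy (P1). Let $G$ be an $N\times N$ matrix with independent centered Gaussian entries of variance $1/k$. There is $C_*=C_*(\Lambda)$ such that, with probability at least $1/2$, $G$ is invertible, $\|G\|\le3\sqrt\Lambda$, and the following hold for every $n\le N$, with $w=vG|_{\mathbb R^n}$.

**(A)** For every subspace $Y\subset\mathbb R^n$ with $\dim Y\ge k$, there is $H\subset\mathbb R^N$ of codimension at most $n-\dim Y+3k$ such that
$$
\operatorname{dist}(vx,wY)\le C_*|x|\qquad(x\in H).
$$

**(B)** Let $Y\subset\mathbb R^n$ have dimension $k$, and let $J:Y\to\mathbb R^n$ be an isometry with $JY\perp Y$. Let $\Phi$ be an operator of norm at most 1 from $X$ to a normed space, and let $\theta\le s_{2n+2k}(\Phi v)$. Then there are $y,y'\in Y$ with
$$
\|wy\|\le C_*,\qquad\|\Phi wJy\|\ge\theta-C_*, \tag{7}
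$$
$$
|y'|\le C_*,\qquad\|wJy'\|\le C_*,\qquad\|wy'\|\ge\theta-C_*. \tag{8}
$$
In particular, if $T=\mu I+\beta J$ with $\beta\ge0$ satisfies $\|\Phi wTz\|\le M\|wz\|$ for all $z\in Y$, then
$$
\beta(\theta-C_*)\le C_*(M+|\mu|). \tag{9}
$$

*Proof.* The hypotheses of Proposition 6 hold, since $2^N\le e^{\Lambda k}$ and $\omega(B_2^N)\le\sqrt N$. Apply it to the first $n$ columns of $G$, for all admissible $n$ and $\kappa$. The total failure probability is at most $6Ne^{-k}$. The norm bound fails with probability at most $e^{-N/2}$, and $G$ is almost surely invertible.

For (A), put $n'=n-\dim Y+k$. Then $\dim(Y\cap\mathbb R^{n'})\ge k$. Apply (3) with $n'$ in place of $n$, with $\kappa=1$, and with $V_1$ mapping into this intersection.

For (B), we may assume $\theta>0$. Take $V_1$ onto $Y$ and $V_2=JV_1$, and let $H$ be given by (3). The subspace $\{x:(0,x)\in H\}$ has codimension at most $2n+2k$. So it contains a unit vector $x$ with $\|\Phi vx\|\ge\theta$, and (3) gives (7) with $y=V_1\xi$. Using $(x,0)$ instead gives (8). Finally, substitute (7) into $\beta\Phi wJy=\Phi wTy-\mu\Phi wy$ to obtain (9). ∎

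## 4. Two elementary lemmas

**Lemma 8.** Let $E_0\subset X$ also be isometrically a subspace of $Z$. Suppose that $\operatorname{bc}(Z)\le M$ and $\dim Z\le Lk$. Then there are subspaces $Y_1,\dots,Y_L\subset E_0$, each of codimension at most $k$ in $E_0$, such that
$$
\|x\|\le5ML\max_j\operatorname{dist}(x,Y_j)\qquad(x\in X).
$$

*Proof.* Cut a basis of $Z$ with constant at most $M$ into consecutive blocks. This gives $I_Z=\sum_{j=1}^LQ_j$ with $\operatorname{rank}Q_j\le k$ and $\|Q_j\|\le2M$. Put $Y_j=E_0\cap\ker Q_j$. If $y_j\in Y_j$ and $\|x-y_j\|\le\tau$ for all $j$, then
$$
y_1=\sum_jQ_j(y_1-y_j).
$$
Hence $\|x\|\le\tau+4ML\tau$. ∎

The second lemma is a version of the circular-section argument used for mixing operators; compare [MT2, Section 6].

**Lemma 9.** Let $Y\subset\mathbb R^n$ have dimension at least $8k$, and let $T:Y\to\mathbb R^n$ be linear. On some $k$-dimensional subspace $Y'\subset Y$,
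$$
T=\mu I+\beta J,
$$
where $\beta\ge0$ and $J$ is an isometry with $JY'\perp Y'$. If $\langle Ty,y\rangle=0$ on $Y$, one can take $\mu=0$ and $\dim Y'=2k$.

*Proof.* A quadratic form on a $2j$-dimensional Euclidean space equals $\mu|\cdot|^2$ on some $j$-dimensional subspace, for any $\mu$ between its two middle eigenvalues. To see this, pair eigenvectors from the upper and lower halves of the spectrum, and choose a unit vector with value $\mu$ in each resulting plane. Also, an antisymmetric form in dimension $2j$ vanishes on some $j$-dimensional subspace.

Apply these facts in turn to the symmetric and antisymmetric parts of $\langle Ty,z\rangle$. We obtain a $2k$-dimensional $Y''$ with $(T-\mu I)Y''\perp Y''$. Apply the first fact once more to $|(T-\mu I)y|^2$. If $\beta=0$, choose $J$ arbitrarily. When $\langle Ty,y\rangle=0$, the first halving is unnecessary. ∎

## 5. Proofs of Theorems 1 and 4

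Spaces of bounded dimension are always covered by John's estimate $d_F\le\sqrt{\dim F}$. We therefore assume that $N$ is large in terms of the fixed parameters.

### Proof of Theorem 1

Let $X_0\subset X$ have dimension $N$, and let $v:\ell_2^N\to X_0$ be regular. Put
$$
q=\lceil8/\delta\rceil,\quad L=\lceil\lambda q\rceil,\quad k=\Big\lfloor\frac N{16Lq}\Big\rfloor,\quad n=qk,\quad\theta=s_{\lfloor N/4\rfloor}(v).
$$
By (1), $D_{\lceil N/2\rceil}(X_0)\le C\theta$. So it suffices to prove $\theta\le C(\delta,\lambda)M$.

Apply Corollary 7 with $\Lambda=32Lq$, and put $E=w(\mathbb R^n)$. Note that
$$
\lfloor\delta n\rfloor\ge8k,\qquad\lambda n\le Lk,\qquad 2n+2k\le2nL\le N/8.
$$
Each subspace $H$ supplied by (A) has codimension at most $2n$. Intersecting at most $L$ of them gives the following statement.

$(*)$ For any at most $L$ subspaces of $E$ of dimension at least $k$, there is $x\in X_0$ with $\|x\|\ge\theta$ that is within $C_*$ of each of them.

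*Suppose that $E$ satisfies (a).* The subspaces from Lemma 8 have dimension at least $7k$. By $(*)$, $\theta\le5MLC_*$.

*Suppose that $E$ satisfies (b)*, with projection $P$. Apply $(*)$ to its range and kernel. Let $y_1$ in the range and $y_2$ in the kernel be within $C_*$ of $x$. Then
$$
\theta-C_*\le\|y_1\|=\|P(y_1-y_2)\|\le2MC_*.
$$

*Suppose that $E$ satisfies (c).* Use the Euclidean norm transported by $w$, and regard $T$ as acting in $\mathbb R^n$. By Lemma 9, $T=\mu I+\beta J$ on a $k$-dimensional subspace. The distance condition in (c) gives $\beta\ge1$.

We may assume $\theta\ge3C_*$. Apply (B) with $\Phi=I$. The vector $y'$ in (8) satisfies
$$
|\mu|\,\|wy'\|\le M\|wy'\|+\beta C_*,
$$
so $|\mu|\le M+\beta/2$. Substituting in (9) and dividing by $\beta\ge1$ gives $\theta-C_*\le C_*(2M+1/2)$.

This proves the direct assertion.

For the converse, (a) is the iteration theorem of Milman and Pisier [MP], in the form stated in [MT2, Lemma 2.4]. It gives, in every finite-dimensional $E\subset X$, a subspace of proportion at least $\delta$ whose distance to Euclidean space is at most $C(\delta)D(X)$.

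Now let $\delta\le1/4$ and $j=\lfloor\delta n\rfloor$. Take a $2j$-dimensional subspace of $E$ with a Euclidean norm $|\cdot|_0$ that is $D(X)$-equivalent to its norm. An orthogonal projection gives (b). For (c), choose a basis $(e_i)$ of this subspace that is orthonormal for $|\cdot|$ and orthogonal for $|\cdot|_0$. Define $T(e_i+e_{i+j})=e_i-e_{i+j}$ for $i\le j$. This map is an isometry for both Euclidean norms, and its range is $|\cdot|$-orthogonal to its domain. ∎

### Proof of Theorem 4

Let $v$ be regular and put $k=\lfloor\varepsilon N/(3L+1)\rfloor$. Take $E=w(\mathbb R^n)$ from Corollary 7. Given $Y_1,\dots,Y_L$, intersect the subspaces supplied by (A). The intersection has codimension at most
$$
r=\sum_j\operatorname{codim}_EY_j+3Lk.
$$
It therefore contains a Euclidean unit vector $x$ with $\|vx\|\ge s_r(v)$, and $\operatorname{dist}(vx,Y_j)\le C_*$ for all $j$. Since $h+r+k\le N$, (1) gives $s_r(v)\ge c(\varepsilon,L)D_h(X)$. Normalize $vx$. ∎

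**Remark (a sharp threshold).** We have $D_h(\ell_\infty^N)\ge ch^{3/2}/N$. Indeed, if $B_2^h\subset\operatorname{conv}(\pm a_1,\dots,\pm a_N)\subset dB_2^h$, then Carathéodory's theorem and Hadamard's inequality give $\operatorname{vol}B_2^h\le\binom Nh(2d)^h/h!$.

Theorem 4 thus gives a $\lfloor N/2\rfloor$-dimensional subspace of $\ell_\infty^N$ in which any two subspaces of dimension at least $\varepsilon N$ contain unit vectors at distance at most $C(\varepsilon)/\sqrt N$. For large $N$, no subspace of dimension at least $(1/2+\varepsilon)N+1$ has this property, as one sees by intersecting it with the two coordinate halves.

## 6. Proof of Theorem 2

Constants in this section depend only on $\varepsilon$.

### Common setup

Let $X_0\subset X$ have large dimension $N$, and let $v:\ell_2^N\to X_0$ be regular. Regard $v$ as a map into $X$, and put $K=v^*(B_{X^*})$. Set
$$
r=\lfloor\varepsilon N/8\rfloor,\quad n=\lfloor r/4\rfloor,\quad L=\lceil100/\varepsilon\rceil,\quad k=\lfloor n/(8L)\rfloor .
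$$
Then $N/k\le\Lambda(\varepsilon)$, $L\lfloor n/2\rfloor\ge N$, $2n+2k\le r$ and $48k\le n$.

We first construct a contraction $\Phi:X\to\ell_\infty^{2r}$ such that
$$
\theta:=s_r(\Phi v)\ge\tfrac12s_{2r}(v)>0. \tag{10}
$$
Put $s=s_{2r}(v)$. If $\dim S<2r$, then $\max_{a\in K}\operatorname{dist}(a,S)=\|v|_{S^\perp}\|\ge s$. Lemma 5 gives $f_1,\dots,f_{2r}\in B_{X^*}$ such that the matrix $B$ with columns $v^*f_i$ satisfies $\sum_j\sigma_j(B)^{-2}\le2r/s^2$.

Let $\Phi=(f_i)_i$. If $\operatorname{codim}H\le r$, then
$$
\|\Phi v|_H\|^2\ge\frac{\|P_HB\|_{HS}^2}{2r}\ge\frac1{2r}\sum_{j>r}\sigma_j(B)^2\ge\frac1{2r}\cdot\frac{r^2}{2r/s^2}=\frac{s^2}4,
$$
where the last inequality is Cauchy–Schwarz. This proves (10).

In particular, $\operatorname{rank}\Phi v>r\ge n$, so $\Phi w$ is almost surely injective. Choose $G$ and $w:\mathbb R^n\to X_0$ as in Corollary 7 with this additional property.

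Since $\dim\ker\Phi\ge(1-\varepsilon/4)\nu\ge m>n$, we can choose $F_0\subset\ker\Phi$ of dimension $m-n$. For any such choice,
$$
F=w(\mathbb R^n)\oplus F_0
$$
has dimension $m$, and so has a basis with constant at most $M$.

Define $\pi:F\to\mathbb R^n$ by $\pi(wy+z)=y$ for $z\in F_0$. For an operator $S$ on $F$, put $\widehat S=\pi Sw$. We have no bound on $\|\pi\|$, but $\Phi w\pi=\Phi$ on $F$. Therefore
$$
\|\Phi w\widehat Sy\|\le\|S\|\,\|wy\|\qquad(y\in\mathbb R^n). \tag{11}
$$

### Proof of (i)

Take $X_0=X$. Cut the basis of $F$ into blocks, so that $I_F=\sum_{j=1}^LQ_j$ with $\operatorname{rank}Q_j\le n/2$ and $\|Q_j\|\le2M$. Then $\sum_j\widehat Q_j=I$.

Some $A=\widehat Q_j$ satisfies $|Ay|\ge|y|/L$ on an $8k$-dimensional subspace $Y_0$. Otherwise each $\widehat Q_j$ would have norm less than $1/L$ on a subspace of codimension less than $8k$. These $L$ subspaces have nonzero intersection, which contradicts $\sum_j\widehat Q_j=I$.

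The subspace $\ker A\cap(Y_0+AY_0)^\perp$ has dimension at least $n/2-16k\ge8k$. Let $U$ map $Y_0$ isometrically into it, and put $Y=(I+U)Y_0$. For $y=y_0+Uy_0$, we have $Ay=Ay_0\perp Uy_0$ and $|y|=\sqrt2|y_0|$. Hence
$$
|Ay|\ge\frac{|y|}{\sqrt2L},\qquad|\langle Ay,y\rangle|\le\frac{|Ay|\,|y|}{\sqrt2}.
$$

By Lemma 9, $A=\mu I+\beta J$ on a $k$-dimensional subspace of $Y$. The two inequalities give
$$
\mu^2+\beta^2\ge\frac1{2L^2},\qquad\mu^2\le\frac{\mu^2+\beta^2}2 .
$$
Thus $|\mu|\le\beta$ and $\beta\ge1/(2L)$. By (11) and (9),
$$
\theta-C_*\le C_*(4LM+1).
$$
Now (10) and (1) give $D_{N-3r}(X)\le CM$. Since $N-3r\ge(1-\varepsilon/2)N$, this proves (i).

### Proof of (ii)

Now let $X_0$ be arbitrary, and let $X_1$ be given by (i). Since
$$
\dim(X_1\cap\ker\Phi)\ge(1-3\varepsilon/4)\nu\ge m,
$$
we can choose $F_0\subset X_1\cap\ker\Phi$. Then $d_{F_0}\le CM$. By (1) and (10), $D_{\lceil N/2\rceil}(X_0)\le C\theta$. So it suffices to prove $\theta\le CM^3$, and we may assume $\theta\ge2C_*$.

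Let $P_0=0,P_1,\dots,P_m=I$ be the basis projections of $F$, and put $S_j=2P_j-I$. Then $S_j^2=I$ and $\|S_j\|\le3M$.

The quadratic forms $\langle\widehat S_jy,y\rangle$ run from $-|y|^2$ to $|y|^2$. Consecutive forms agree on a hyperplane, so their numbers of positive eigenvalues differ by at most one. Choose $S=S_j$ for which this number is $\lfloor n/2\rfloor$. Pairing eigenvectors as in Lemma 9 shows that this form vanishes on a subspace of dimension $\lfloor n/2\rfloor\ge8k$.

By Lemma 9, there is a $2k$-dimensional subspace $Y$ on which $\widehat S=\beta J$, where $J$ is an isometry and $JY\perp Y$. Applying (11) and (9) on a $k$-dimensional subspace gives $\beta\le3M$. Consider
$$
u=Sw-\beta wJ:Y\to F_0 .
$$
Its range lies in $F_0$ because $\pi u=0$.

We claim that some $k$-dimensional subspace $Y'\subset Y$ satisfies
$$
\|uy\|\le CM^2|y|\qquad(y\in Y'). \tag{12}
$$
For $f\in B_{X^*}$, the functional $f\circ S$ extends from $F$ to $X$ with norm at most $3M$. Hence $u^*(B_{X^*})$ lies in the sum of two images of $K$ under operators of norm at most $3M\|G\|$. By (P1), it is covered by $4^N$ Euclidean balls of radius $6M\|G\|$.

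Choose an isomorphism $R$ from $F_0$ onto a Euclidean space with $\|R\|\le1$ and $\|R^{-1}\|\le CM$. The ellipsoid $(Ru)^*(B_2)$ lies in $u^*(B_{X^*})$, and it contains a $k$-dimensional ball of radius $\sigma_k(Ru)$. Comparing $k$-dimensional volumes gives
$$
\sigma_k(Ru)\le6M\|G\|\,4^{N/k}\le CM.
$$
Since $\dim Y=2k$, the span of the last $k$ right singular vectors of $Ru$ satisfies (12).

Finally, take $y'\in Y'$ as in (8). Since $S^2=I$,
$$
\theta-C_*\le\|wy'\|=\|S(\beta wJy'+uy')\|\le3M\,(3MC_*+CM^2C_*).
$$
Thus $\theta\le CM^3$. ∎

## 7. Proof of Theorem 3

### Lower bound

We may assume $n\ge4$. Put
$$
k=\lfloor n/2\rfloor,\quad L=\lceil m/k\rceil\le4m/n,\quad N=4nL,\quad t=C_0\sqrt{\frac{\log(4L)}n}.
$$
Schütt's entropy estimate [Sc] says that $B_1^N$ is covered by $2^n$ Euclidean balls of radius $C\sqrt{\log(1+N/n)/n}$. So, for a large absolute constant $C_0\ge3$, it has a $t$-net with at most $2^n$ points.

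For $a\in2B_1^N\cap tB_2^N$ and $\tau>0$,
$$
\langle g,a\rangle\le2\tau+t\Big(\sum_i(|g_i|-\tau)_+^2\Big)^{1/2}.
$$
Also $\mathbb E(|g_i|-\tau)_+^2\le e^{-\tau^2/2}$. Taking $\tau=\sqrt{2\log(4L)}$ gives
$$
\omega(2B_1^N\cap tB_2^N)\le2\tau+t\sqrt n\le2t\sqrt n .
$$
Proposition 6 therefore applies to $v=t^{-1}\mathrm{id}:\ell_2^N\to\ell_\infty^N$, with $\kappa=1$ and $\Lambda=12$. Since $3e^{-k}<1$, some injective $G$ satisfies its conclusion. Let $E=G(\mathbb R^n)\subset\ell_\infty^N$.

Suppose that $E\subset Z$ isometrically, with $\dim Z\le m$ and $\operatorname{bc}(Z)=M$. Lemma 8 gives subspaces $Y_1,\dots,Y_L\subset E$ of dimension at least $n-k\ge k$. Apply (3) to a $k$-dimensional subspace of each $G^{-1}Y_j$, and intersect the resulting subspaces. We obtain $H\subset\mathbb R^N$ of codimension at most $2nL=N/2$ such that
$$
\operatorname{dist}_\infty(x,Y_j)\le Ct|x|\qquad(x\in H,\ j\le L).
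$$

Since $\operatorname{tr}P_H\ge N/2$, some coordinate vector satisfies $|P_He_i|^2\ge1/2$. The Euclidean unit vector $x=P_He_i/|P_He_i|$ then has $\|x\|_\infty\ge1/\sqrt2$. Lemma 8 gives $1/\sqrt2\le5CMLt$. Hence
$$
M\ge\frac{c\sqrt n}{L\sqrt{\log(4L)}}\ge\frac{c'\,n^{3/2}}{m\sqrt{\log(2m/n)}}.
$$

### Upper bound

Let $\dim E=n$ and $L=\lfloor m/n\rfloor\ge m/(2n)$. By John's theorem, $E$ has a basis $(e_i)$ with constant at most $\sqrt n$. Let $(x_j,f_j)_{j\le Ln}$ consist of $L$ consecutive copies of $(e_i,e_i^*/L)_{i\le n}$. Then $\sum_jf_j\otimes x_j=I_E$, and all partial sums have norm at most $M=1+\sqrt n/L$.

On $\mathbb R^{Ln}$, the unit vector basis is monotone for the norm
$$
\|a\|_0=\max_p\Big\|\sum_{j\le p}a_jx_j\Big\|.
$$
Let $B_0$ be its unit ball. Put $\iota x=(f_j(x))_j$ and $Qa=\sum_ja_jx_j$. Then $Q\iota=I_E$, $\iota B_E\subset MB_0$ and $QB_0\subset B_E$.

Let $Z$ be $\mathbb R^{Ln}$ with unit ball $\operatorname{conv}(B_0\cup\iota B_E)$. Both $\iota:E\to Z$ and $Q:Z\to E$ are contractions, so $\iota$ is an isometric embedding. Since $B_0\subset B_Z\subset MB_0$,
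$$
\operatorname{bc}(Z)\le M\le1+2n^{3/2}/m. \qquad ∎
$$
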